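# Invariant isotropic subbundles from a shortest vector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matheus and Weitze-Schmithüsen proved that the Hodge bundle over the $SL_2(\mathbb R)$-orbit of an origami can have non-trivial invariant isotropic subbundles. We give a short, self-contained proof. It rests on one fact: a lattice isometry that fixes a shortest vector modulo 2 fixes it up to sign. The proof also gives an example of genus 5 with 16 squares, in place of genus 15 with 512 squares.

## 1. Results

Let $T=\mathbb R^2/\mathbb Z^2$ and $Q=\{\pm1,\pm i,\pm j,\pm k\}$. The *Eierlegende Wollmilchsau* $M$ consists of unit squares $sq(a)$, $a\in Q$, with $sq(ai)$ to the right of $sq(a)$ and $sq(aj)$ above it. Let $\pi:M\to T$ be the projection, and put $H=\ker\pi_*\subset H_1(M,\mathbb R)$.

Coverings are finite, connected and possibly branched, and they carry the pulled-back translation structure. The *ramification data* of a point is the list of ramification indices of its preimages. A point is *distinguished* if no other point has the same data. Such a point is necessarily a branch point. For a covering $p$, we write $p^!$ for the transfer on homology, which takes a cycle to its full preimage.

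**Theorem 1.** *There is a primitive integral class $v\in H$ such that the affine group $\mathrm{Aff}(X)$ preserves the line $\mathbb R\,p^!v$ for each of the following coverings $p:X\to M$.*

**(a)** *The unbranched cyclic covering of any even degree $n$ defined by intersection with $v$ modulo $n$. This is an origami of genus $2n+1$ with $8n$ squares.*

**(b)** *Any covering such that, with $q=\pi p$:*

- *(A) $q$ is branched only over 4-division points;*
- *(B) $(0,0)$, $(3/4,0)$ and $(0,1/4)$ are distinguished for $q$;*
- *(C) the four zeros of $M$ have pairwise distinct ramification data for $p$.*

*In both cases, the Hodge bundle over $SL_2(\mathbb R)\cdot X$ therefore has a non-trivial invariant isotropic subbundle. In case (b), $\mathrm{Aff}(X)$ acts by $\pm\mathrm{id}$ on the whole four-dimensional space $p^!H$.*

**Previous work.** Part (b) is the main theorem of Matheus and Weitze-Schmithüsen [MW]. They answered a question of Eskin and Forni by constructing a 512-square origami satisfying (A)–(C). Their proof imports a determination of the action on $H$ of the affine maps with derivative in $\Gamma(4)$, due to Matheus–Yoccoz [MY] and Hooper–Weiss [HW]. Using a second computation from [MY], they also obtained an infinite family of examples covering the Ornithorynque origami. Theirs is the simplest proof I know of, although I could not search the literature.

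**What is new.** The imported computation is replaced by the shortest-vector argument. The proof of Theorem 1 uses no generators of an affine or congruence group, no Dehn twists and no monodromy matrices. Part (a), which answers the Eskin–Forni question by itself, also needs no congruence subgroups and no added branch points. As far as I know, these examples are new. To cover both theorems of [MW], Section 5 gives a separate short proof of the Ornithorynque theorem, again without [MY].

**Borrowed ideas.** Lemma 1 is the standard descent argument, also used in [MW]. That $M$ is a characteristic covering is due to Herrlich and Schmithüsen [HS]. Constraining the affine action through representations of the translation group is the theme of [MYZ]. Comparing short vectors modulo 2 goes back to Minkowski and Voronoi. Section 5 adapts the use of parabolic generators that I recall from [HW]. No result of these papers is assumed.

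## 2. Standard preliminaries

The Hodge bundle over the orbit of $X$ is $(SL_2(\mathbb R)\times H_1(X,\mathbb R))/\mathrm{Aff}(X)$. An $\mathrm{Aff}(X)$-invariant line thus defines an invariant subbundle, and every line is isotropic.

The transfer is injective on real homology, since $p_*p^!=\deg p$. If affine homeomorphisms $f,g$ satisfy $pf=gp$, then $f_*p^!=p^!g_*$, and $g$ preserves the ramification data of $p$.

Let $\Lambda(X)\subset\mathbb R^2$ be the group generated by the holonomy vectors of paths between zeros of $X$.

**Lemma 1 (descent).** *Let $\pi:Y\to T$ be a normal covering to which every element of $SL_2(\mathbb Z)$ lifts. Let $p:X\to Y$ be a covering and $q=\pi p$. Suppose that $\Lambda(X)=\frac1N\mathbb Z^2$ for some $N$, and that $0$ is distinguished for $q$. Then every $f\in\mathrm{Aff}(X)$ satisfies*
$$Df\in SL_2(\mathbb Z),\qquad qf=Df\circ q,\qquad pf=gp,$$
*where $g\in\mathrm{Aff}(Y)$ is some lift of $Df$.*

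*Proof.* The derivative $Df$ preserves $\Lambda(X)$, so it is integral. The map $qf-Df\circ q:X\to T$ has zero derivative, so it is constant. Thus $f$ covers an affine automorphism of $T$. This automorphism fixes the distinguished point $0$, so it equals $Df$.

Let $g_0$ be any lift of $Df$ to $Y$. Off a finite set, $pf$ and $g_0p$ are two lifts of the same map through an unbranched normal covering. Hence $pf=tg_0p$ for a deck transformation $t$. Take $g=tg_0$. ∎

We need three elementary facts about $M$.

1. The group $Q$ acts by left multiplication as the deck group of $\pi$. Write $\tau$ for the action of $-1$. Since $[i,j]=-1$, there are four vertices, each of cone angle $4\pi$ and fixed by $\tau$. So $M$ has genus 3. The quotient $E=M/\tau$ is the torus $\mathbb R^2/2\mathbb Z^2$.

2. An affine map with derivative $I$ permutes the vertices, hence the squares, and so lies in $Q$. Thus $Q$ is normal in $\mathrm{Aff}(M)$, and its only involution $\tau$ is central there.

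3. Any generating pair $a,b$ of $Q$ satisfies $a^2=b^2=-1$ and $ab=-ba$, so it is the image of $(i,j)$ under an automorphism. All surjections $\pi_1(T\setminus\{0\})\to Q$ therefore have the same kernel. Hence every element of $SL_2(\mathbb Z)$ lifts to $M$.

## 3. The shortest vector

Put
$$L=\{z\in H_1(M,\mathbb Z):\tau z=-z\}.$$
This lattice is $\mathrm{Aff}(M)$-invariant. Its rank is $6-2=4$, since $M/\tau$ is a torus. It lies in $\ker\pi_*$, so it spans $H$.

As $-1\in Q$ acts by $-\mathrm{id}$, the space $H$ is a one-dimensional left vector space over the quaternions $\mathbb H$. Identify it with $\mathbb H$ and give it the usual norm. **Let $v$ be any shortest non-zero vector of $L$.** Since $L=H\cap H_1(M,\mathbb Z)$, the class $v$ is primitive.

**Lemma 2.** *Every $g\in\mathrm{Aff}(M)$ acts isometrically on $H$. If $gv\equiv v$ modulo $2H_1(M,\mathbb Z)$, then $gv=\pm v$.*

*Proof.* For any $Q$-invariant inner product on $H$ and any $a\in\{i,j,k\}$,
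$$\langle x,ax\rangle=\langle ax,a^2x\rangle=-\langle x,ax\rangle .$$
So $1,i,j,k$ are orthogonal and of equal length, and the inner product is unique up to scale. Since $g$ normalizes $Q$, it multiplies the norm by a constant. Since $gL=L$, this constant is 1.

If $gv\equiv v$ modulo 2, then $x=(v+gv)/2$ and $y=(v-gv)/2$ belong to $L$. The parallelogram law gives
$$|x|^2+|y|^2=|v|^2 .$$
As $v$ is shortest, $x=0$ or $y=0$. ∎

## 4. Proof of Theorem 1

Let $f\in\mathrm{Aff}(X)$. We show that $f$ descends to some $g\in\mathrm{Aff}(M)$ fixing $v$ modulo 2. Lemma 2 then gives $f_*p^!v=p^!gv=\pm p^!v$, as required.

### Case (a)

The covering is connected because $v$ is primitive, and its Euler characteristic is $-4n$. The zeros of $X$ are exactly the points over $0\in T$. So $\Lambda(X)=\mathbb Z^2$, the point $0$ is distinguished, and Lemma 1 gives $pf=gp$.

It follows that $g$ preserves $p_*H_1(X,\mathbb Z/2)$. Since $n$ is even, this is the hyperplane of $H_1(M,\mathbb Z/2)$ orthogonal to $v$ for the intersection form. That form is non-degenerate, so $gv\equiv v$ modulo 2. ∎

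This completes the answer to the question of Eskin and Forni.

### Case (b)

All points over $0$ are zeros, so $\Lambda(X)\supset\mathbb Z^2$. Conditions (A) and (B) then give $\Lambda(X)=\frac14\mathbb Z^2$, and Lemma 1 gives $pf=gp$. By (B), the matrix $Dg=Df$ fixes $(3/4,0)$ and $(0,1/4)$ in $T$, so $Dg\equiv I$ modulo 4. By (C), $g$ fixes every vertex of $M$.

We first check:

$(*)$ *Every class in $L$ is represented by $c-\tau c$ for some integral chain $c$ of edges.*

Represent the class by a cycle $z$ of edges, and write $z+\tau z=\partial S$ with $S$ a chain of squares. Then $S-\tau S$ is a 2-cycle of total area zero, so it vanishes. Since $\tau$ permutes the squares freely, $S=S'+\tau S'$ for some $S'$. The cycle $z-\partial S'$ is then negated by $\tau$. As $\tau$ permutes the edges freely, this cycle has the form $c-\tau c$.

Now write $v=[c-\tau c]$, and let $\rho:M\to E$ be the quotient map. Since $g$ fixes the vertices, $gc-c$ is a cycle. Its class $w$ has holonomy
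$$(Dg-I)\,\mathrm{hol}(c)\in4\mathbb Z^2 .$$
Holonomy identifies $H_1(E,\mathbb Z)$ with $2\mathbb Z^2$, so $\rho_*w$ is divisible by 2. Therefore
$$gv-v=w-\tau w\equiv w+\tau w=\rho^!\rho_*w\equiv0\pmod 2. \qquad ∎$$

### The last assertion, and an explicit choice of $v$

Let $\beta$ and $\lambda$ be the classes $[e-\tau e]$, where $e$ is respectively the bottom and the left edge of $sq(1)$, oriented rightwards and upwards. By $(*)$, their $Q$-translates generate $L$. The boundary of $sq(1)$ gives
$$(1-j)\beta=(1-i)\lambda .$$
This vector is non-zero because $L\neq0$, so we may choose the identification $H\cong\mathbb H$ to make it equal to 2. Then $\beta=1+j$ and $\lambda=1+i$.

All vectors of $L$ now have integer coordinates with even sum. Hence $\lambda$ and the four basis vectors
$$\beta=1+j,\qquad i\beta=i+k,\qquad j\beta=j-1,\qquad k\beta=k-i$$
are shortest vectors. The proof of (b) shows that $g$ sends each of the five to plus or minus itself. Since $g$ is an isometry and $\lambda$ is orthogonal to none of the other four, the signs agree. So $g=\pm\mathrm{id}$ on $H$, and $f=\pm\mathrm{id}$ on $p^!H$. ∎

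Taking $v=\beta$ and $n=2$ makes the genus 5 example explicit. *Cut two copies of $M$ along the bottom edges of $sq(1)$ and $sq(-1)$, and reglue them crosswise.*

## 5. The Ornithorynque family

Let $B\subset T$ be the three points of order two. The *Ornithorynque* is the cyclic triple covering $\pi':O\to T$ whose monodromy $\chi:H_1(T\setminus B)\to\mathbb Z/3$ is invariant under $-I$ and equals 1 on a small positive loop around each point of $B$. In the picture in [MW], $\chi$ takes the values $1,-1,-1,1$ on the circles $y=\frac14$, $y=\frac34$, $x=\frac14$, $x=\frac34$.

The surface $O$ has genus 4, so $H'=\ker\pi'_*\subset H_1(O,\mathbb R)$ has dimension 6. Let $o_1,o_2,o_3$ be the points over $0$.

The family of [MW] is built as follows. Let $n\ge5$ be odd, and put $P_1=(\frac16,0)$ and $P_2=(0,\frac16)$.

- $\tilde O\to O$ is a double covering branched exactly over $o_1$ and $o_2$.
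- $Y_n\to T$ consists of $n$ copies of $T$, glued by $(1\,2\cdots n)$ along a slit from $0$ to $P_1$ and by $(1\,2)$ along a slit from $P_1$ to $P_2$. Its ramification data at $0,P_1,P_2$ are thus $(n)$, $(n-1,1)$ and $(2,1,\dots,1)$.
- $Z_n$ is the normalized fibre product of $\tilde O$ and $Y_n$ over $T$, with projection $p:Z_n\to O$.

**Theorem 2 ([MW]).** *The origami $Z_n$ is connected, and $\mathrm{Aff}(Z_n)$ acts trivially on $p^!H'$.*

*Proof.* The two defining properties determine $\chi$: the difference of two such characters is a $(-I)$-invariant homomorphism $H_1(T)\to\mathbb Z/3$, hence zero. So $SL_2(\mathbb Z)$ preserves $\chi$. Every $A\in SL_2(\mathbb Z)$ therefore has a unique lift $\hat A$ fixing $o_3$. This lift commutes with the deck group, and $A\mapsto\hat A$ is a homomorphism. Put $U=\begin{pmatrix}1&1\\0&1\end{pmatrix}$.

**Step 1: the lift $r=\widehat{-U^3}$ acts on $H'$ by $-\mathrm{id}$.** The values of $\chi$ on the circles $y=\pm\frac14$ are opposite, by symmetry. They differ by $\pm1$, since the circles bound an annulus containing one point of $B$. So both are non-zero, and $O$ consists of two horizontal cylinders of circumference 3 and height $\frac12$. Hence $r^2=\widehat{U^6}$ is the simultaneous Dehn twist in these cylinders. It fixes every horizontal saddle connection.

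The set $B$ cuts the circles $y=0$ and $y=\frac12$ into three arcs in total, and $-U^3$ reverses each arc. So $r$ maps each horizontal saddle connection $s$ to $-ts$, for some deck transformation $t$ depending on $s$. Then $s=r^2s=t^2s$, which forces $t=1$ in $\mathbb Z/3$. Thus $rs=-s$.

The two core curves are full preimages of circles in $T$, so a class in $H'$ has intersection number zero with each. It is therefore carried by their complement, which retracts onto the union of the horizontal saddle connections. So $r$ negates it.

**Step 2: $\hat A$ acts trivially on $H'$ for $A\in\Gamma(6)$.** Adding the relation $U^3=1$ to $PSL_2(\mathbb Z)=\langle S,U\mid S^2,(SU)^3\rangle$ gives the tetrahedral group, of order $12=|PSL_2(\mathbb F_3)|$. Since $-I\notin\Gamma(3)$, the conjugates of $U^3$ therefore generate $\Gamma(3)$.

Write $A$ as a product of $m$ conjugates of $U^{\pm3}$. Each factor reduces to a transposition in $SL_2(\mathbb F_2)\cong S_3$, so $m$ is even. We may thus change the sign of every factor. By Step 1, $\hat A$ acts on $H'$ by $(-1)^m=1$.

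**Step 3: descent.** Above a pair of points with ramification indices $e,e'$, the normalized fibre product has $\gcd(e,e')$ points, each of index $\mathrm{lcm}(e,e')$ over $T$. A point of $\tilde O$ over $o_3$ therefore has just one preimage in $Z_n$, so $Z_n$ is connected. Likewise, $o_3$ has two preimages under $p$, while $o_1$ and $o_2$ have one each.

The largest ramification index of $Z_n\to T$ is $2n$ over $0$, $n-1$ over $P_1$, 2 over $P_2$, 3 over $B$, and 1 elsewhere. So $0,P_1,P_2$ are distinguished. Segments between points of $B$ lift to paths between zeros, so $\Lambda(Z_n)\supset\frac12\mathbb Z^2$. The zeros over $0,P_1,P_2$ then give $\Lambda(Z_n)=\frac16\mathbb Z^2$.

By Lemma 1, each $f\in\mathrm{Aff}(Z_n)$ descends to a lift $g\in\mathrm{Aff}(O)$ of $Df$. The matrix $Df$ fixes $P_1$ and $P_2$, so it lies in $\Gamma(6)$. Counting preimages shows that $g$ fixes $o_3$, so $g=\widehat{Df}$. Step 2 finishes the proof. ∎

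## References

These are cited for credit only.

- **[HS]** F. Herrlich, G. Schmithüsen, *An extraordinary origami curve*, Math. Nachr. 281 (2008).
- **[HW]** W. P. Hooper, B. Weiss, *Generalized staircases: recurrence and symmetry*, Ann. Inst. Fourier 62 (2012).
- **[MW]** C. Matheus, G. Weitze-Schmithüsen, *Some examples of isotropic $SL(2,\mathbb R)$-invariant subbundles of the Hodge bundle*, arXiv, August 2013.
- **[MY]** C. Matheus, J.-C. Yoccoz, *The action of the affine diffeomorphisms on the relative homology group of certain exceptionally symmetric origamis*, J. Mod. Dyn. 4 (2010).
- **[MYZ]** C. Matheus, J.-C. Yoccoz, D. Zmiaikou, *Homology of origamis with symmetries*, Ann. Inst. Fourier 64 (2014).
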